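\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D^{1,2}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}
\title[A priori bounds for critical Schr\"odinger systems]{A priori bounds and loss of compactness for Schr\"odinger systems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori bounds for the non-negative solutions of a weakly repulsive cubic Schr\"odinger system in $\R^4$ with negative potentials. No symmetry and no bound on the energy are assumed, although the limit system has positive solutions of arbitrarily large energy. We also exhibit potentials for which the set of solutions is compact if and only if the coupling is non-negative.
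\end{abstract}
\maketitle

\section{Introduction}

Standing waves of the Gross--Pitaevskii equations for a mixture of $m\ge2$ condensates solve a cubic elliptic system. In dimension four, where the cubic power is critical, and with the self-interactions normalized, it reads
\begin{equation}\label{S}
-\Delta u_i+V_i(x)u_i=u_i^3+\sum_{j\ne i}\beta_{ij}u_j^2u_i\quad\hbox{in }\R^4,\qquad i=1,\dots,m .
\end{equation}
The coupling $\beta_{ij}=\beta_{ji}$ is \emph{attractive} if it is positive and \emph{repulsive} if it is negative. By a \emph{solution} we mean $u\in[\D(\R^4)]^m$ with non-negative components, and we call it \emph{positive} if no component vanishes. The question studied here is whether the set of all solutions is compact.

In the subcritical dimensions the answer depends on the coupling. For two symmetric equations on a bounded domain, Dancer, Wei and Weth \cite{DWW} proved a priori bounds if $\beta>-1$ and found unbounded sequences of solutions if $\beta\le-1$. For a single critical equation it depends on the potential. The theory started by Schoen gives compactness below the conformal threshold, which here means $V\le0$, $V\not\equiv0$; see Li and Zhu \cite{LZ99}, Druet \cite{D} and Li and Zhang \cite{LZh}. Above the threshold there are unbounded sequences, found by Chen, Wei and Yan \cite{CWY} and, in dimension four, by V\'etois and Wang \cite{VW}. Druet, Hebey and V\'etois \cite{DHV} extended the compactness theory to systems with the attractive non-linearity $|u|^2u$.

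These compactness theorems start from a classification of the blow-up limits. For one equation, by \cite{CGS}, the positive solutions of $-\Delta u=u^3$ in $\R^4$ are the bubbles
$$U_{\delta,\xi}(x)=\frac1\delta\,U\Big(\frac{x-\xi}\delta\Big),\qquad U(x)=\frac{2\sqrt2}{1+|x|^2}.$$
For repulsive couplings there is no such classification. Non-radial entire solutions were found by Guo, Li and Wei \cite{GLW} in dimension three, and by Clapp and Pistoia \cite{CP}, Clapp and Szulkin \cite{CS} and Chen, Medina and Pistoia \cite{CMP} in dimension four. The last ones contain many bubbles when the repulsion is weak. As far as we know, no a priori bound has been proved for a repulsive critical system without a restriction on the energy or on the symmetry of the solutions.

For positive radial potentials, Chen, Pistoia and Vaira \cite{CPV} built segregated solutions of \eqref{S} with arbitrarily many bubbles. Their construction does not see the sign of the coupling, and they asked for potentials or configurations for which this sign decides existence.

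We write $u^*(x)=|x|^{-2}u(x/|x|^2)$ for the Kelvin transform of a function and $V^\star(x)=|x|^{-4}V(x/|x|^2)$ for that of a potential. We always assume that
\begin{equation}\label{V}
V_i\ \hbox{and}\ V_i^\star\ \hbox{belong to}\ C^1(\R^4).
\end{equation}
Then \eqref{S} is the stereographic image of a system on $\mathbb S^4$ with $C^1$ potentials. Both $u$ and $u^*$ are of class $C^{2,\alpha}_{loc}(\R^4)$, and a uniform bound $u_i\le CU$ gives compactness in $\D$ and in $C^2_{loc}$. Our main result is the following.

\begin{theorem}\label{main}
Assume that $V_i\le-\lambda U^2$ for some $\lambda>0$ and all $i$. There exist $b_0>0$ and $C>0$, depending only on $V_1,\dots,V_m$, such that if $|\beta_{ij}|\le b_0$ for all $i\ne j$, then every solution of \eqref{S} satisfies
$$u_i\le CU\quad\hbox{in }\R^4,\qquad i=1,\dots,m.$$
\end{theorem}

In the attractive regime the couplings may be large and the potentials may vanish.

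\begin{theorem}\label{att}
Assume that $V_i\le0$, $V_i\not\equiv0$ and $\beta_{ij}\ge0$. There exists $C>0$ such that every solution of \eqref{S} satisfies $u_i\le CU$ for all $i$.
\end{theorem}

In the repulsive regime neither of these is allowed. To show it, let $V_i=V$ and $\beta_{ij}=\beta$, where $V=V^\star\le0$ is radial. Let $X$ be the space of those $\phi=\phi^*\in\D(\R^4)$ which are invariant under the rotations of the planes $(x_1,x_2)$ and $(x_3,x_4)$. We assume that
\begin{equation}\label{N}
\begin{gathered}
-\Delta u+Vu=u^3\ \hbox{has a positive radial solution}\ u_0\in X,\\
\hbox{and}\ -\Delta+V-3u_0^2\ \hbox{has trivial kernel in}\ X.
\end{gathered}
\end{equation}
The eigenvalues of $-\Delta\phi=\Lambda U^2\phi$ are $1,3,6,\dots$. The eigenspace of $3$ is spanned by $U+x\cdot\nabla U$ and the $\partial_lU$ (see \cite{BE}), and it meets $X$ only at $0$. So \eqref{N} holds for $V=-\kappa U^2$ with $0\le\kappa<1$ and $u_0=\sqrt{1-\kappa}\,U$. By the implicit function theorem it also holds whenever $\sup|V|/U^2$ is small.

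\begin{theorem}\label{rep}
Assume \eqref{N}, $\beta<0$ and $P_0:=V(e_1)-\beta u_0(e_1)^2>0$, where $e_1=(1,0,0,0)$. For every large integer $k$, system \eqref{S} has a positive solution such that, in $\D(\R^4)$,
$$u_1=u_0+o(1),\qquad u_i=\sum_{j=1}^kU_{\delta,\xi^i_j}+o(1)\quad(i=2,\dots,m).$$
The points $\xi^i_j$ are the vertices of a regular polygon with $(m-1)k$ sides, and $\delta=e^{-d_kk^2}$ with $d_k\to1/(6P_0)$.
\end{theorem}

If $V(e_1)=0$, then $P_0>0$ for every $\beta<0$, and the last two theorems give an exact threshold.

\begin{corollary}\label{cor}
Assume \eqref{N}, $V\not\equiv0$ and $V(e_1)=0$; for instance, $V=-\varepsilon(1-|x|^2)^2(1+|x|^2)^{-4}$ with $\varepsilon>0$ small. If $\beta\ge0$, the set of solutions of \eqref{S} is compact. If $\beta<0$, it contains positive segregated solutions with arbitrarily many bubbles.
\end{corollary}

\begin{remark}
Corollary \ref{cor} answers the question of \cite{CPV} for system \eqref{S}. The question was phrased there for a non-local equation, which describes solutions whose components are all rotations of one function. Theorems \ref{main} and \ref{att} cover such solutions. Those of Theorem \ref{rep} are of a different kind, since $u_1$ stays bounded.
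\end{remark}

\begin{remark}
Taking $V=0$ in Theorem \ref{rep}, we see that for every $\beta<0$ and every $m$ the autonomous system has positive solutions of arbitrarily large energy. All of them are possible blow-up limits in Theorem \ref{main}. Taking $V=-\kappa U^2$ with $0<\kappa<1$, we see that $b_0\le\kappa/(1-\kappa)$, so $b_0$ has to depend on the potentials. Our proof does not give the optimal value of $b_0$.
\end{remark}

\begin{remark}
Here is the plan of the proof of Theorem \ref{main}. Given a sphere, we compare $u$ and its Kelvin transform with the minimal solution that has the same values on the sphere. The Pohozaev identity then factorizes into an inner excess times an outer excess (Lemma \ref{poho}). This can be read as an integrated form of the method of moving spheres \cite{LZ95}. It needs no information on what happens inside the sphere, so the blow-up limits of the repulsive system need not be classified.

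It does need a \emph{good} sphere, one that stays away from all bubbles. Since the number of bubbles is not bounded, finding one is the main difficulty. We argue by induction on the scale. If good spheres exist at all smaller scales, the factorized identity shows that bubbles of size $\rho$ fill a volume of almost the same order as a single ball of radius $\rho$. They are therefore few, and most spheres at the next scale miss them.

The superharmonicity of $\sum u_i$ is familiar from the subcritical theory \cite{DWW}, and the choice of a smallest counterexample is in the spirit of Schoen's selection of blow-up points. Theorem \ref{rep} is a Ljapunov--Schmidt construction with the number of bubbles as a parameter, as in \cite{WY,CWY,VW,CPV}. The idea of one bounded component supporting a ring of bubbles of another comes from \cite{GLW,CMP}.
\end{remark}

\emph{Notation.} $B_r(x)$ is a ball, $B_r=B_r(0)$, $B=B_1$, $S=\partial B$, and $\partial_r$ is the radial derivative. The letters $c,C$ denote positive constants which do not depend on the solution or on the index of a sequence. We set $\Gamma(x)=(4\pi^2|x|^2)^{-1}$.

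\section{Proof of Theorem \ref{main}}

\subsection{Rewriting the Pohozaev identity}
Given a solution $u$, a centre $x_0$ and a radius $t$, let
\begin{equation}\label{v}
v(z)=t\,u(x_0+tz),\qquad \tilde V_i(z)=t^2V_i(x_0+tz).
\end{equation}
Then $v$ and $v^*$ solve \eqref{S} with the potentials $\tilde V_i$ and $\tilde V_i^\star$ respectively, and they belong to $C^{2,\alpha}(\overline B)$. On $S$ we have $v^*=v$ and $\partial_rv^*=-\partial_rv-2v$. Let $F(v)=\frac14\sum_iv_i^4+\frac12\sum_{i<j}\beta_{ij}v_i^2v_j^2$, and let $F_0$ be of the same form with possibly different couplings.

\begin{lemma}\label{poho}
Let $w\in C^2(\overline B)$ solve $-\Delta w=\nabla F_0(w)$ in $B$ with $w=v$ on $S$. Put $X_i=\partial_r(w_i-v_i)$ and $Y_i=\partial_r(w_i-v_i^*)$ on $S$. Then
\begin{equation}\label{XY}
\sum_i\int_SX_iY_i=2\int_S(F-F_0)(v)+\sum_i\Big(\int_B(2\tilde V_i+z\cdot\nabla\tilde V_i)v_i^2-\int_S\tilde V_iv_i^2\Big).
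\end{equation}
\end{lemma}
\begin{proof}
Let $N_i=\partial_rv_i+v_i$ and $M_i=\partial_rw_i+w_i$. Test the $i$-th equation with $2(z\cdot\nabla v_i+v_i)$ and add. This shows that
$$\sum_i\int_S\big(|\nabla_Sv_i|^2+v_i^2-N_i^2\big)-2\int_SF(v)$$
equals the last sum in \eqref{XY}. The same expression for $w$, with $M_i$ and $F_0$, vanishes. Subtract, and note that $X_i=M_i-N_i$ and $Y_i=M_i+N_i$.
\end{proof}

\subsection{Preliminaries}
For the rest of Section 2 we assume the hypotheses of Theorem \ref{main}. We fix $\gamma=1/100$ and suppose that $b:=\max|\beta_{ij}|\le\gamma/(2m^2)$. For a solution $u\not\equiv0$ let
$$p=\sum_iu_i,\qquad \mu=-\Delta p,\qquad \Pi_i=u_i^{1-\gamma}p^\gamma .$$
The equations give
\begin{equation}\label{basic}
-\Delta u_i\ge u_i^3+|V_i|u_i-bp^2u_i,\qquad \frac{p^3}{2m^2}\le\mu\le C(p^3+p),\qquad|\Delta u_i|\le C\mu .
\end{equation}
Each $u_i$ is either zero or positive. In the second case
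$$\frac{-\Delta\Pi_i}{\Pi_i}\ge(1-\gamma)\frac{-\Delta u_i}{u_i}+\gamma\,\frac\mu p\ge0 .$$
So $p$ and $\Pi_i$ are superharmonic. They vanish at infinity, hence they are Newtonian potentials. The mean of $p$ on $\partial B_r(x)$ is
\begin{equation}\label{mean}
\bar p(x,r)=\frac1{4\pi^2}\int_{\R^4}\frac{\mu(y)\,dy}{\max(r,|x-y|)^2}.
\end{equation}
We shall use the scale invariant quantities
$$a(x,r)=r\bar p(x,r),\qquad q(x,r)=-\frac{r\partial_r\bar p}{\bar p}=\frac{\mu(B_r(x))}{2\pi^2r^2\bar p(x,r)}\in(0,2],$$
$$\omega(x,r)=\frac1{r^2}\int_{B_r(x)}p^2,\qquad Q(x,r)=r^2\int_{\R^4}\frac{p^2(y)\,dy}{\max(r,|x-y|)^4}.$$

\begin{lemma}\label{pre}
\begin{itemize}
\item[(i)] In $r$, $\bar p$ is decreasing and $r^2\bar p$ is non-decreasing. For $y\in B_r(x)$ we have $p(y)\ge\frac14\bar p(x,r)$ and $\bar p(y,r)\le4\bar p(x,r)$. Moreover $a\le C$.
\item[(ii)] If $f=p$ or $f=\Pi_i$, then $|\{f>\tau\}\cap B_r(x)|\le Cr^4\tau^{-2}(\inf_{B_r(x)}f)^2$.
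\item[(iii)] With $a=a(x,r)$,
\begin{gather*}
\omega(x,r)\le Ca^2\big(1+q(x,2r)\log^+(1/a)\big)\le Ca^{2-\gamma},\\
ca^2\le Q(x,r)\le C\sum_{j\ge0}4^{-j}\omega(x,2^jr)\le C .
\end{gather*}
\end{itemize}
\end{lemma}
\begin{proof}
The first assertions in (i) follow from \eqref{mean}. They give $cr^4\bar p^3\le\mu(B_r(x))\le Cr^2\bar p$, so $a\le C$.

Let $M=\mu(B_{2r}(x))$, which is comparable to $q(x,2r)r^2\bar p(x,r)$. In $B_r(x)$ we have $p\le4\bar p+\Gamma*(\mu 1_{B_{2r}(x)})$. Since $\Gamma$ belongs to weak $L^2$, and $\int_{B_r(x)}p^3\le CM$,
$$|\{p>\tau\}\cap B_r(x)|\le C\min(M^2\tau^{-2},M\tau^{-3})\qquad\hbox{for }\tau\ge8\bar p .$$
The first bound gives (ii) for $p$, and the same proof applies to $\Pi_i$. Integrating in $\tau$ we get
$$\int_{B_r(x)}p^2\le Cr^4\bar p^2+CM^2\Big(1+\log^+\frac1{M\bar p}\Big),$$
which is the estimate of $\omega$. The bounds for $Q$ follow from (i) and a dyadic decomposition.
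\end{proof}

A \emph{profile} is a pair $(\alpha,\Phi)$, with $\alpha\ge0$ and $\Phi=(\Phi_1,\dots,\Phi_m)$, such that $\sum\Phi_i$ has mean $1$ on $S$ and
\begin{itemize}
\item if $\alpha>0$, each $\alpha\Phi_i$ is zero or a bubble;
\item if $\alpha=0$, each $\Phi_i$ is a non-negative constant or a pole $A|z-\xi|^{-2}$, $A>0$.
\end{itemize}

\begin{lemma}\label{prof}
There are $\sigma\in(0,\frac12)$ and $K\ge2$, depending only on $m$, with the following property. Every profile is smooth near some annulus $\{t_0\le|z|\le2t_0\}$ with $\sigma\le t_0\le\frac12$, on which
$$\sum_i\big(|z|\Phi_i+|z|^2|\nabla\Phi_i|\big)\le\min\Big(\frac1{8\alpha},\frac{K\sigma}2\Big).$$
\end{lemma}
\begin{proof}
A non-constant component has the form $A/(\delta^2+|z-\xi|^2)$ with $\delta\ge0$. Put $R_i=(\delta^2+|\xi|^2)^{1/2}$. Then $A\le(1+R_i)^2$ and $\alpha A\le2\sqrt2R_i$.

Let $L\ge8$ and $\sigma=L^{-3(m+1)}$. One of the numbers $t_0=L^{-3j}$, $1\le j\le m+1$, lies outside all the intervals $[R_i/L,LR_i]$. On the corresponding annulus the $i$-th term is at most $CAt_0/\max(t_0,R_i)^2$. This is bounded both by $C/(L\alpha)$ and by $C/\sigma$. Constant components are at most $1$, and vanish if $\alpha>0$. Choose first $L$ and then $K$.
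\end{proof}

With $v$ as in \eqref{v}, let
$$h(x_0,t)=\max_S\sum_i(v_i+|\nabla v_i|)\ \ge\ a(x_0,t).$$
The radius $t$ is \emph{good at $x_0$} if $h(x_0,t)\le\min(\frac14,Ka(x_0,t))$. The ball $B_r(x_0)$ is \emph{good} if some $t\in[\sigma r,r]$ is good at $x_0$.

\subsection{The inner and the outer excess}
Let $G$ be the Green operator of $-\Delta$ in $B$. Let $f\in C^{2,\alpha}(\overline B)$ be non-negative, with $f\le h\le\frac14$ on $S$, and let $Hf$ be the harmonic extension of $f|_S$. Since $h(2-|z|^2)$ is a supersolution, the problem $-\Delta w=w^3$ in $B$, $w=f$ on $S$, has a minimal non-negative solution $w$, and
\begin{equation}\label{w}
w\le h(2-|z|^2),\qquad 0\le w-Hf\le h^3 .
\end{equation}
Put $X=\partial_r(w-f)$ on $S$. The \emph{excess} $E(f)$ is the largest $E\ge0$ such that $X\ge E$ on at least two thirds of $S$. We set $E(f)=0$ if there is no such $E$.

\begin{lemma}\label{comp}
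Assume that $-\Delta f\ge f^3+Wf-Pf$ in $B$, where $P,W\ge0$ are bounded and $GW\le1$. Let $\varepsilon=h\int_BP$. There are absolute constants $C,c_0$ such that:
\begin{itemize}
\item[(a)] $\int_SX^-\le C\varepsilon$ and $\int_B\min(|f-w|,h)\le C(E(f)+\varepsilon)$;
\item[(b)] $\int_Sf\cdot\int_{B_{1/2}}W\le C(E(f)+\varepsilon)$;
\item[(c)] if $0<s\le\frac12$, $\kappa\ge4hs^2$, $f\ge\kappa s^{-2}$ on a subset of $B_s$ of measure $s^4/10$, and $\int_BP\max(s,|z|)^{-2}\le c_0$, then $\kappa\le C(E(f)+\varepsilon)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\kappa\ge0$ let
$$\Psi=h(4-2|z|^2)+hGW+\kappa\max(s,|z|)^{-2},\qquad\tilde f=\min(f,\Psi),\qquad g(\tau)=\min(\tau,2h)^3 .$$
Then $\tilde f=f$ near $S$ and $-\Delta\Psi\ge16h+hW$. Kato's inequality gives
$$-\Delta\tilde f\ge g(\tilde f)+W\min(f,h)-P\Psi .$$
Write $g(\tilde f)-g(w)=\vartheta(\tilde f-w)$, where $0\le\vartheta\le12h^2<1$. Let $\zeta\ge0$ solve $-\Delta\zeta=\vartheta\zeta+P\Psi$ in $B$ with $\zeta=0$ on $S$, and let $\eta=\int_BP\Psi$. Since $G1\le\frac18$ and $GW\le1$, each of $\int_B\zeta$, $\int_BW\zeta$ and $\int_S|\partial_r\zeta|$ is at most $2\eta$.

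The function $Z=\tilde f-w+\zeta$ vanishes on $S$ and satisfies $-\Delta Z-\vartheta Z\ge W\min(f,h)$. Hence $Z\ge0$, and $-\Delta Z$ is a non-negative measure. Let $I=\int_B(1-|y|)(-\Delta Z)$. The Green function satisfies
$$G(z,y)\ge c(1-|z|)(1-|y|),\qquad \int_{B_\tau}G(z,y)\,dz\le C\tau^2(1-|y|)\quad(0<\tau\le1).$$
The first bound gives $X=-\partial_rZ+\partial_r\zeta\ge cI-|\partial_r\zeta|$. So $\int_SX^-\le2\eta$ and, by Chebyshev's inequality, $I\le C(E(f)+\eta)$. Using also the second bound,
\begin{equation}\label{Z}
\tau^{-2}\int_{B_\tau}Z+\int_{B_{1/2}}W\min(f,h)\le CI\le C(E(f)+\eta)\qquad(0<\tau\le1).
\end{equation}

Take $\kappa=0$, so that $\eta\le5\varepsilon$. Since $\Psi-w\ge h$, we have $\min((f-w)^+,h)\le Z$. Also $(w-f)^+\le\zeta$. This proves (a). In $B_{1/2}$ we have $\min(f,h)\ge Hf-\zeta\ge c\int_Sf-\zeta$, which proves (b).

In case (c), $\eta\le5\varepsilon+c_0\kappa$, and $Z\ge\frac12\kappa s^{-2}$ on the given set. So \eqref{Z} with $\tau=s$ proves the claim if $c_0$ is small.
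\end{proof}

Let $t$ be good at $x_0$. By \eqref{basic}, Lemma \ref{comp} applies to $f=v_i$ and to $f=v_i^*$, with the same $w=w_i$ and with $h=h(x_0,t)$. We take $P=b(\sum_jv_j)^2$ in the first case and $P=b(\sum_jv_j^*)^2$ in the second. The two integrals $\int_BP$ add up to $bQ(x_0,t)$, so
\begin{equation}\label{eps}
\varepsilon\le b\,h\,Q(x_0,t)\quad\hbox{in both cases}.
\end{equation}
Unless otherwise stated, $W=0$.

\begin{proposition}\label{prod}
There is $r_1>0$ such that, if $|x_0|\le4$ and $t\le r_1$ is good at $x_0$, then
\begin{equation}\label{EE}
E(v_i)E(v_i^*)\le Ch^2\big(t^2+bQ(x_0,t)\big),\qquad i=1,\dots,m.
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma \ref{poho} with $F_0=\frac14\sum v_i^4$. The $V_i$ are negative and $C^1$, so $2\tilde V_i+z\cdot\nabla\tilde V_i\le0$ in $B$ if $r_1$ is small. The right-hand side of \eqref{XY} is then at most $Cbh^4+Ct^2h^2$, and $h^2\le K^2a^2\le CQ$.

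Since $|Y_i-X_i|=2|N_i|\le2h$, we have $X_iY_i\ge X_i^+Y_i^+-2h(X_i^-+Y_i^-)$. The last term is controlled by Lemma \ref{comp}(a) and \eqref{eps}. Finally, $X_i^+Y_i^+\ge E(v_i)E(v_i^*)$ on a third of $S$.
\end{proof}

\subsection{The blow-up limits}
Consider solutions $u^n$ with $b=b_n\to0$, points $|x_n|\le3$ and radii $r_n\to0$. We call this sequence \emph{admissible} if every ball $B_s(y)$ with $|y-x_n|\le\sqrt{r_n}$ and $s\le r_n/2$ is good for $u^n$. Let
$$\Phi^n(z)=\frac{u^n(x_n+r_nz)}{\bar p(x_n,r_n)},\qquad\alpha_n=a(x_n,r_n),$$
and let $p_n,\bar p_n,\mu_n$ be built from $\Phi^n$ as $p,\bar p,\mu$ were built from $u$.

In this subsection and the next, points and radii refer to the variable $z$. So $a(y,s)=\alpha_ns\bar p_n(y,s)$. The function \eqref{v} attached to $\partial B_t(y)$ is $v(z)=\alpha_nt\,\Phi^n(y+tz)$, and the term $t^2$ in \eqref{EE} becomes $r_n^2t^2$. By Lemma \ref{pre}, on bounded sets $p_n\ge c$, and $p_n$ and $\mu_n$ are bounded in $L^1$. Moreover
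\begin{equation}\label{mun}
|\Delta\Phi_i^n|\le C\mu_n\le C(p_n^3+p_n).
\end{equation}

\begin{proposition}\label{lim}
Along a subsequence of an admissible sequence, $\alpha_n\to\alpha$ and $\Phi^n\to\Phi$ in $L^1_{loc}(\R^4)$, where $(\alpha,\Phi)$ is a profile. The means of $\Phi^n_i$ on $\partial B_t$ converge to those of $\Phi_i$, locally uniformly in $t>0$.
\end{proposition}
\begin{proof}
By \eqref{mun}, $\Phi^n$ is precompact in $L^1_{loc}$ and its spherical means are locally equi-Lipschitz in $t$. It remains to identify $\Phi$.

\step1 Let $t_n\to t>0$ be good at a fixed point $y$. Then $h$ is comparable to $\alpha_n$. By \eqref{w}, the functions $w_i/h$ converge in $C^1_{loc}(B)$ along a subsequence. Also $\varepsilon/h\le Cb_n\to0$. So Lemma \ref{comp}(a) and $w_i\le\frac12$ give the following.
\begin{itemize}
\item[(In)] If $E(v_i)/h\to0$, then $\Phi_i$ is a bounded smooth solution of $-\Delta\Phi_i=\alpha^2\Phi_i^3$ in $B_t(y)$, and $\alpha\Phi_i\le1/(2t)$ there.
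\item[(Out)] If $E(v_i^*)/h\to0$, then $\Phi_i$ is a smooth solution of the same equation outside $\overline B_t(y)$. There it tends to $0$ at infinity and satisfies $\alpha\Phi_i\le t/(2|z-y|^2)$.
\end{itemize}

\step2 By admissibility, for every $y$ and every $s\le\frac12$ there are good radii $t_n\in[\sigma s,s]$. By \eqref{EE}, $E(v_i)E(v_i^*)/h^2\to0$. So for each $i$ one of the two conclusions above holds for some $t\in[\sigma s,s]$.

Suppose that at some $y$ the conclusion of (Out) holds for arbitrarily small $t$. If $\alpha>0$, then $\Phi_i=0$. If $\alpha=0$, then $\Phi_i\ge0$ is harmonic in $\R^4\setminus\{y\}$ and vanishes at infinity, so it is zero or a pole.

Otherwise $\Phi_i$ is a smooth non-negative solution in all of $\R^4$. We conclude by \cite{CGS} if $\alpha>0$ and by Liouville's theorem if $\alpha=0$.
\end{proof}

\subsection{Finding good spheres}
Convergence in $L^1_{loc}$ does not exclude a large number of tiny bubbles in the region where $\Phi$ is smooth. The next result shows that a sphere can avoid them.

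\begin{proposition}\label{sparse}
In Proposition \ref{lim}, assume that $\Phi$ is smooth near $\mathcal A=\{t_0\le|z|\le2t_0\}$. Then there are $t_n\in[t_0,2t_0]$ such that
$$\max_{|z|=t_n}\big(|\Phi^n-\Phi|+|\nabla\Phi^n-\nabla\Phi|\big)\to0 .$$
\end{proposition}
\begin{proof}
Let $O\supset\mathcal A$ be a bounded open set such that $\Phi$ is smooth near $\overline O$. Fix $R$ such that $B_R$ contains the $2$-neighbourhood of $O$.

\step1 \emph{A stopping radius.} Near $\overline O$ the measures $\mu_n$ converge weakly to a bounded function, while $\bar p_n\ge c$. So there is $s_0\in(0,1)$ such that, for every fixed $s_1>0$ and $n$ large, $q(y,s)<\gamma$ for all $y\in O$ and $s\in[s_1,s_0]$.

Let $\rho(y)$ be the largest $s\le s_0$ with $q(y,s)\ge\gamma$, and let $\rho(y)=0$ if there is none. Then $\sup_O\rho\to0$. For fixed $n$ the positive values of $\rho$ are bounded away from $0$, because $\Phi^n$ is smooth. By the definition of $q$ and Lemma \ref{pre},
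\begin{equation}\label{slow}
\bar p_n(y,s)\le Cs^{-\gamma},\qquad\mu_n(B_s(y))\le Cs^{2-\gamma}\qquad\hbox{for }\rho(y)\le s\le s_0,
\end{equation}
\begin{equation}\label{om}
\omega(y,s)\le C\min(1,s^{2-3\gamma}),\qquad Q(y,s)\le Cs^{2-3\gamma}\qquad\hbox{for }s\ge\rho(y).
\end{equation}

\step2 \emph{At a stopping radius some component has a large inner excess.} Let $\rho=\rho(y)>0$, and let $t\in[2\rho,2\rho/\sigma]$ be good at $y$. Then $h$ is comparable to $\alpha_nt\bar p_n(y,t)$, which tends to $0$ by \eqref{slow}.

Since $q(y,\rho)\ge\gamma$, the measure $-\Delta\sum_iv_i$ gives mass at least $ch$ to $B_{1/2}$. Hence $\sum_i(v_i-Hv_i)\ge ch$ in $B_{1/2}$. By \eqref{w}, also $\sum_i(v_i-w_i)\ge ch$ there. So there is an index $i=i(y)$ such that $v_i-w_i\ge ch$ on a fraction $1/m$ of $B_{1/2}$. By Lemma \ref{comp}(a), $E(v_i)\ge ch$. Moreover, for some $c_1>0$ independent of $y$ and $n$,
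\begin{equation}\label{low}
|\{\Phi^n_i>c_1\}\cap B_{\rho/\sigma}(y)|\ge c\rho^4 .
\end{equation}

\step3 \emph{That component is very small at distance one.} We claim that, for $i=i(y)$,
\begin{equation}\label{up}
|\{\Phi^n_i>c_1\}\cap B_R|\le C\rho^{4-12\gamma}.
\end{equation}
By \eqref{EE}, \eqref{eps}, \eqref{om} and Step 2,
$$E(v_i^*)+\varepsilon\le Cht^{2-3\gamma}.$$
Let $\ell$ be a median of $\Phi_i^n$ on the shell $\{1\le|z-y|\le2\}$, and let $\kappa=\alpha_nt\ell$. Then $v_i^*\ge\kappa t^{-2}$ on a subset of $B_t$ of measure $t^4/10$. By \eqref{om}, the function $P$ attached to $v^*$ satisfies
$$\int_BP\max(t,|z|)^{-2}\le Cb_n\sum_{j\ge0}\omega(y,2^jt)\min\big(1,(2^jt)^{-2}\big)\le Cb_n\to0 .$$
So either $\kappa<4ht^2$, or Lemma \ref{comp}(c) applies to $v_i^*$ with $s=t$. In both cases $\kappa\le Cht^{2-3\gamma}$. By \eqref{slow}, this means that $\ell\le C\rho^{2-4\gamma}$.

On half of the shell $\Phi^n_i\le\ell$, and on three quarters of it $p_n\le C$. Hence the function $(\Phi_i^n)^{1-\gamma}p_n^\gamma$, which dominates $\Phi_i^n$, has infimum at most $C\ell^{1-\gamma}$ in $B_R$. Now \eqref{up} follows from Lemma \ref{pre}(ii).

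\step4 \emph{The stopping points are few.} Let $\Sigma_i=\{y\in O:\rho(y)>0,\ i(y)=i\}$. We discard the indices for which this set is empty. Let $\rho_i=\inf_{\Sigma_i}\rho>0$ and $\tau_i=\rho_i^{1/2}$.

Estimate \eqref{up} holds with $\rho_i$ in place of $\rho$. Comparing it with \eqref{low}, we get $\rho(y)\le C\rho_i^{1-3\gamma}=o(\tau_i)$ on $\Sigma_i$. The same comparison shows that a maximal $\tau_i$-separated subset of $\Sigma_i$ has at most $C\rho_i^{-12\gamma}=C\tau_i^{-24\gamma}$ points. Let $D_i\supset\Sigma_i$ be the union of the closed balls of radius $\tau_i$ centred at these points. By \eqref{slow},
$$\mu_n(D_i)\le C\tau_i^{2-25\gamma}=C\tau_i^{7/4}.$$

The radii $t$ for which $\partial B_t$ comes within distance $\tau_i^{1/2}$ of $D_i$ form a set of measure at most $C\tau_i^{1/2-24\gamma}\to0$. Choose $t_n\in[t_0,2t_0]$ outside all these sets. Let
$$D=O\cap\bigcup_iD_i,\qquad T^n=\Gamma*(-1_D\Delta\Phi^n).$$
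By \eqref{mun}, $T^n\to0$ in $L^1(O)$. On $\partial B_{t_n}$ we have $|T^n|+|\nabla T^n|\le C\sum_i\tau_i^{7/4-3/2}\to0$.

\step5 \emph{Conclusion.} If $y\in O\setminus D$, then $\rho(y)=0$. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $\mu_n1_{B_R}$. For every $s\le s_0$,
$$p_n(y)=\bar p_n(y,s)+\frac1{2\pi^2}\int_0^s\frac{\mu_n(B_\tau(y))}{\tau^3}\,d\tau\le Cs^{-\gamma}+Cs^2\mathcal M(y).$$
As in Hedberg's argument \cite{H}, we take $s=\min(s_0,\mathcal M(y)^{-1/2})$ and obtain $p_n\le C(1+\mathcal M^{\gamma/2})$. Since $\mathcal M$ is bounded in weak $L^1$, $p_n$ is bounded in $L^{100}(O\setminus D)$.

By \eqref{mun}, $\Delta(\Phi^n-T^n)$ is then bounded in $L^{30}(O)$. Elliptic estimates give $\Phi^n-T^n\to\Phi$ in $C^1(\mathcal A)$, and the proposition follows.
\end{proof}

\begin{proposition}\label{good}
There are $b_1,r_0>0$ such that, if $b\le b_1$, every ball $B_r(x)$ with $|x|\le2$ and $r\le r_0$ is good for every solution $u\not\equiv0$.
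\end{proposition}
\begin{proof}
Otherwise there are solutions $u^n$ with $b_n\to0$, and balls $B_{r_n}(x_n)$ which are not good, with $|x_n|\le2$ and $r_n\to0$. If some ball $B_s(y)$ with $|y-x_n|\le\sqrt{r_n}$ and $s\le r_n/2$ is not good, we replace $B_{r_n}(x_n)$ by it, and we repeat. The centres stay in $B_3$. The process stops, because for a fixed solution $h\to0$ and $h/a\to1$ as the radius tends to $0$, uniformly in $B_3$. So we may assume that the sequence is admissible.

Let $(\alpha,\Phi)$ be its profile, and apply Proposition \ref{sparse} to the annulus of Lemma \ref{prof}. We obtain $t_n\in[\sigma,1]$ such that, in the original variables and for $n$ large,
$$h(x_n,r_nt_n)\le\min\big(\tfrac14,K\sigma\alpha_n\big).$$
Since $a(x_n,r_nt_n)\ge t_n\alpha_n\ge\sigma\alpha_n$, the ball $B_{r_n}(x_n)$ is good. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}: completed}
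Suppose that there are solutions $u^n$ with $b_n\to0$ and $\sup p/U\to\infty$. The hypotheses are invariant under the Kelvin transform, so we may assume that $p(x_n)\to\infty$ with $|x_n|\le1$. All balls are now centred at $x_n$, which we omit from the notation.

Choose $\Lambda_n\to\infty$ such that $\Lambda_n<p(x_n)$ and $\epsilon_n:=b_n\Lambda_n^2\to0$. Define $\varrho_n$ by $\bar p(\varrho_n)=\Lambda_n$. Since $a\le C$, we have $\varrho_n\to0$. By Proposition \ref{good}, $(u^n,x_n,s_n)$ is admissible for every sequence $s_n\to0$.

\step1 We claim that
\begin{equation}\label{Qlog}
b_nQ(t)\le C\epsilon_nt^2\log(1/t)\qquad\hbox{for }\varrho_n\le t\le\tfrac12 .
\end{equation}
We have $t^{-2}Q(t)\le C\sum s^{-2}\omega(s)$, where $s$ runs over the numbers $2^jt$, $j\ge0$. The terms with $s\ge1$ have a bounded sum. If $s<1$, then $\bar p(s)\le\Lambda_n$, and Lemma \ref{pre}(iii) gives
$$s^{-2}\omega(s)\le C\Lambda_n^2+C\Lambda_n\,\bar p(2s)q(2s)\log(1/t).$$
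Moreover $\bar p(2s)q(2s)\le C(\bar p(2s)-\bar p(4s))$, and these differences add up to at most $\Lambda_n$. This proves \eqref{Qlog}. By \eqref{EE}, for every small good radius $t\ge\varrho_n$,
\begin{equation}\label{EE2}
E(v_i)E(v_i^*)\le Ch^2t^2\big(1+\epsilon_n\log(1/t)\big).
\end{equation}

\step2 We claim that if $s_n\ge\varrho_n$ and $s_n\to0$, then every profile of $(u^n,x_n,s_n)$ has $\alpha=0$ and constant components.

Otherwise some $\Phi_i$ is a pole or a multiple of a bubble. Fix $R$ large and take good radii $t\in[\sigma Rs_n,Rs_n]$. The conclusion of (In) is false if $R$ is large, so $E(v_i)\ge ch$. By the convergence of the spherical means, $\int_Sv_i\ge ch$.

Since $V_i\le-c$ in $B_2$, we have $|\tilde V_i^\star|\ge ct^2|z|^{-4}$ for $t\le|z|\le1$. So we may apply Lemma \ref{comp}(b) to $v_i^*$ with $W=c't^2|z|^{-4}1_{\{|z|\ge t\}}$, which satisfies $GW\le1$ if $c'$ is small. Together with \eqref{eps} and \eqref{Qlog}, this gives
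$$E(v_i^*)\ge(c-C\epsilon_n)\,h\,t^2\log(1/t).$$
This contradicts \eqref{EE2}, because $t\to0$ and $\epsilon_n\to0$.

\step3 Let $A_i(s)$ be the average of $u_i^n$ on the ball $B_s(x_n)$, and let $A(s)=\max_iA_i(s)$. Then $A(s)$ is comparable to $\bar p(s)$. We claim that there are $s_*,c>0$ such that, for $n$ large and $\varrho_n\le s\le s_*$:
\begin{itemize}
\item[(1)] $a(s/2)\le\frac34a(s)$;
\item[(2)] if $A_i(s)<\frac12A(s)$, then $A_i(s/2)\le A(s)$;
\item[(3)] if $A_i(s)\ge\frac12A(s)$ and $t\in[s,s/\sigma]$ is good, then $E(v_i^*)\ge ch$.
\end{itemize}
Indeed, a failure along a sequence $s_n\to0$ contradicts Step 2. For (3), note that a positive constant does not satisfy the conclusion of (Out).

Let $i$ and $t$ be as in (3); such a $t$ exists by Proposition \ref{good}. By \eqref{EE2}, \eqref{Qlog} and Lemma \ref{comp}(a),
$$\int_B\min(|v_i-w_i|,h)\le Cht^{3/2}.$$
In particular the set $\{|v_i-w_i|\ge h\}$ has measure at most $Ct^{3/2}$. Lemma \ref{pre}(ii) gives $\|v_i\|_{L^{3/2}(B)}\le Ch$. By H\"older's inequality and \eqref{w},
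$$\int_B|v_i-Hv_i|\le Ch\,(t^{1/2}+h^2).$$
The harmonic function $Hv_i$ has the same average on all balls centred at $0$. Therefore $A_i(s/2)\le A_i(s)+C(s^{1/2}+a(s)^2)A(s)$. Combining this with (2), we obtain
$$A(s/2)\le\big(1+Cs^{1/2}+Ca(s)^2\big)A(s)\qquad\hbox{for }\varrho_n\le s\le s_* .$$
We iterate over $s=2^{-j}s_*$. By (1) the product of the factors is bounded independently of $n$. Hence
$$\Lambda_n=\bar p(\varrho_n)\le C\bar p(s_*)\le C/s_* .$$
This is a contradiction, and the theorem is proved.\qed

\section{Proof of Theorem \ref{att}}

Suppose that $\max p/U\to\infty$ along a sequence of solutions $u^n$. After a Kelvin transform we may assume that the maximum is attained at $x_n\to x_\infty$, with $|x_n|\le1$. Let $\delta_n=1/p(x_n)$. A subsequence of $\delta_nu^n(x_n+\delta_nz)$ converges in $C^1_{loc}$ to a non-negative entire solution $\Phi\not\equiv0$ of \eqref{S} with zero potentials. Among the indices with $\Phi_i\not\equiv0$, choose one for which $|V_i(x_\infty)|$ is largest. Then $\Phi_i$ is positive and not constant.

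\step1 \emph{The choice of a sphere.} Since $\nabla\Phi_i\not\equiv0$, there are points $y,z$ with $\Phi_i(z)+(z-y)\cdot\nabla\Phi_i(z)<0$; compare the calculus lemmas of \cite{LZ95}. So there are a unit vector $e$ and $0<s<s'$ such that
$$s\,\Phi_i(y+se)>s'\,\Phi_i(y+s'e).$$
Define $v$ by \eqref{v}, with $x_0=x_n+\delta_ny$ and $t=\delta_n\sqrt{ss'}$. For $n$ large, $v_i-v_i^*\ge c$ on a fixed ball contained in $B$, and $v_i\ge c$ on $S$.

\step2 \emph{The two excesses.} Since $\beta_{ij}\ge0$ and $V_j\le0$, both $v$ and $v^*$ are supersolutions of the cooperative system $-\Delta w=\nabla F(w)$ in $B$. Monotone iteration gives a solution $w$ with $w=v$ on $S$ and $0\le w_j\le\min(v_j,v_j^*)$.

The functions $v_j-w_j$ and $v_j^*-w_j$ are superharmonic and vanish on $S$. So $X_j,Y_j\ge0$ for all $j$. By Step 1 and Hopf's lemma, $X_i\ge c$. Moreover $-\Delta(v_i^*-w_i)\ge|\tilde V_i^\star|v_i^*$, and $v_i^*\ge c$ in $B$ by the maximum principle. Hence
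$$Y_i\ge c\int_{B_{1/2}}|\tilde V_i^\star|=ct^2\int_{|x-x_0|>2t}\frac{|V_i(x)|}{|x-x_0|^4}\,dx .$$

\step3 \emph{Conclusion.} Apply Lemma \ref{poho} with $F_0=F$. By the choice of $i$, the right-hand side of \eqref{XY} is at most $Ct^2(|V_i(x_\infty)|+o(1))$. Fatou's lemma gives
$$\int_{\R^4}\frac{|V_i(x)|}{|x-x_\infty|^4}\,dx\le C|V_i(x_\infty)| .$$
If $V_i(x_\infty)\ne0$, the left-hand side is infinite. If $V_i(x_\infty)=0$, the inequality forces $V_i\equiv0$. Both are impossible.\qed

\section{Proof of Theorem \ref{rep}}

\subsection{The finite dimensional reduction}
Let $b=-\beta$, $P=V+bu_0^2$ and $d_*=1/(6P_0)$. The operator $-\Delta+V$ is coercive, because $u_0$ is a positive strict supersolution. Consider
$$J(u)=\sum_i\int_{\R^4}\Big(\frac12|\nabla u_i|^2+\frac12Vu_i^2-\frac14(u_i^+)^4\Big)+\frac b2\sum_{i<j}\int_{\R^4}u_i^2u_j^2 .$$
Testing with $u_i^-$ shows that the critical points of $J$ are non-negative. So they are solutions of \eqref{S}.

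Let $\delta=e^{-dk^2}$ with $d\in[d_*/2,3d_*]$. For $j$ modulo $(m-1)k$ let
$$\xi_j=\sqrt{1-\delta^2}\,(\cos\theta_j,\sin\theta_j,0,0),\qquad\theta_j=\frac{2\pi j}{(m-1)k},\qquad U_j=U_{\delta,\xi_j}=U_j^* .$$
The approximate solution is $W=(W_1,\dots,W_m)$, where $W_1=u_0$ and, for $i\ge2$, $W_i$ is the sum of the $k$ bubbles $U_j$ with $j\equiv i$ modulo $m-1$.

The dihedral group of the polygon permutes $W_2,\dots,W_m$. We let it act on $[\D]^m$ by composition followed by this permutation, so that $W$ is fixed. Let $X_k$ be the subspace fixed by this action, by the orthogonal maps of $(x_3,x_4)$ and by the Kelvin transform. These are isometries preserving $J$, so critical points of $J$ in $X_k$ are critical points of $J$.

Let $\|\cdot\|$ be the norm of $[\D]^m$, and let $Z=\delta\partial_\delta W\in X_k$. Then $\|Z\|^2$ is comparable to $k$. We look for a critical point $W+\phi$ with $\phi\in Z^\perp\subset X_k$.

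\subsection{The size of the error term}
For $j\ne l$ and $k$ large, direct integration gives
\begin{equation}\label{int}
\|U_jU_l\|_{2}+\|u_0U_j\|_2^2\le\delta^{3/2},\qquad\|PU_j\|_{4/3}+\|u_0U_j^2\|_{4/3}\le C\delta .
\end{equation}
The first component of $J'(W)$ is $bu_0\sum_{i\ge2}W_i^2$. For $i\ge2$, the $i$-th component is $PW_i$ plus $O(k^3)$ products of three bubbles, not all equal. Since $\delta$ is exponentially small in $k$ and $|\delta\partial_\delta U_j|\le CU_j$, we obtain
\begin{equation}\label{err}
\|J'(W)\|+\|J''(W)Z\|\le Ck\delta .
\end{equation}

\subsection{Solving a linear problem}
\begin{proposition}\label{lin}
Let $\pi$ be the orthogonal projection of $X_k$ onto $Z^\perp$. For $k$ large, $\|\pi J''(W)\phi\|\ge c\|\phi\|$ for all $\phi\in Z^\perp$.
\end{proposition}
\begin{proof}
Suppose that $\|\phi\|=1$ and $\pi J''(W)\phi\to0$ as $k\to\infty$. By \eqref{err}, $J''(W)\phi\to0$.

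\step1 The components of a weak limit of $\phi$ belong to $X$. By \eqref{int}, the first one lies in the kernel of $-\Delta+V-3u_0^2$ and the others in the kernel of $-\Delta+P$. So they all vanish, and $\int(|V|+u_0^2)|\phi|^2\to0$.

\step2 Let $W_i$ be the component containing the bubble centred at $\xi_0$. Let $\psi_k(z)=\sqrt k\,\delta\,\phi_i(\xi_0+\delta z)$ for $|z|<c/(k\delta)$. By symmetry $\int|\nabla\psi_k|^2\le1$. By the Sobolev--Poincar\'e inequality, $\psi_k$ is a function bounded in $L^4$ plus a constant of size $O(k^2\delta)$.

So $\psi_k$ converges weakly, on bounded sets, to some $\psi\in\D$. Testing with $k$ rotated copies of a rescaled test function gives $-\Delta\psi=3U^2\psi$. The symmetries make $\psi$ even in each variable; for $z_1$ this comes from the Kelvin transform. The condition $\phi\perp Z$ gives $\int U^2(U+z\cdot\nabla U)\psi=0$. Hence $\psi=0$, and
$$\int W_i^2\phi_i^2=\int U^2\psi_k^2+o(1)\to0 .$$
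By symmetry the same holds for all $i\ge2$.

\step3 In $J''(W)[\phi,\phi]$ the terms $bW_j^2\phi_i^2$ are non-negative. The terms $W_iW_j\phi_i\phi_j$ with $i\ne j$ are $o(1)$ by \eqref{int}. Steps 1 and 2 then give $J''(W)[\phi,\phi]\ge1-o(1)$, which is a contradiction.
\end{proof}

\subsection{Solving the non-linear problem}
The operator $\pi J''(W)$ is self-adjoint on $Z^\perp$, so it has a uniformly bounded inverse. The non-linear part of $J'(W+\phi)$ has norm at most $C(k\|\phi\|^2+\|\phi\|^3)$, and satisfies the corresponding Lipschitz bound. By \eqref{err} and the contraction principle, there is $\phi\in Z^\perp$, of class $C^1$ in $\delta$, such that
\begin{equation}\label{red}
J'(W+\phi)=\mathfrak c\,Z,\qquad\|\phi\|\le Ck\delta,\qquad J(W+\phi)=J(W)+O(k^2\delta^2),
\end{equation}
for some $\mathfrak c\in\R$. Differentiating $\langle\phi,Z\rangle=0$, we get
$$\delta\partial_\delta J(W+\phi)=\mathfrak c\big(\|Z\|^2-\langle\phi,\delta\partial_\delta Z\rangle\big)=\mathfrak c\,\|Z\|^2(1+o(1)).$$
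So $\mathfrak c=0$ at the critical points of $d\mapsto J(W+\phi)$.

\subsection{Solving the reduced problem}
By \eqref{int}, for a constant $J_k$ independent of $d$,
$$J(W)=J_k+\frac{m-1}2\Big(\int PW_2^2-\sum_{j\ne l}\int U_j^3U_l\Big)+O(\delta^{5/2}),$$
where the sum runs over the bubbles of $W_2$. For $j\ne l$ we have
$$\int PU_j^2=16\pi^2P_0\delta^2\log\frac1\delta+O(\delta^2),\qquad\int|P|U_jU_l\le C\delta^2\log k,$$
$$\int U_j^3U_l=\frac{32\pi^2\delta^2}{|\xi_j-\xi_l|^2}(1+o(1)),\qquad\sum_{l\ne j}\frac1{|\xi_j-\xi_l|^2}=\frac{k^2}{12}(1+o(1)).$$
Together with \eqref{red}, this gives, uniformly in $d$,
$$J(W+\phi)=J_k+8\pi^2(m-1)P_0\,k^3e^{-2dk^2}\big(d-d_*+o(1)\big).$$

\subsection{Proof of Theorem \ref{rep}: completed}
Let $d_k$ maximize the last expression on $[d_*/2,3d_*]$. Comparing with its value at $d_*+\epsilon$, for any fixed small $\epsilon>0$, we find $d_*-o(1)\le d_k\le d_*+\epsilon+o(1)$. So $d_k\to d_*$, and $d_k$ is an interior critical point. Then $W+\phi$ solves \eqref{S}. No component vanishes, because $\|\phi\|\to0$, and so all of them are positive by the maximum principle.\qed

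\end{document}
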